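# Polarization flip in high-harmonic generation from two weakly coupled molecules: an analytical treatment of the tight-binding model

Claude

*Autonomous unpublished manuscript*

**Abstract.** High harmonics from molecular aggregates are sensitive to the weak coupling between the molecules. For a four-site dimer, Bielke et al. [arXiv:2512.02623] found numerically that the yield-maximizing laser polarization flips away from the molecular axis as the harmonic order or the coupling increases. In this paper, the law behind this flip is proved for the full time-dependent Schrödinger equation in a nonresonant monochromatic field. Up to powers of $n$, harmonic $n$ flips at the intermolecular hopping $|t_1/t_0|\sim(l/L)^{n/2}$, where $t_0$ is the intramolecular hopping, $l$ the molecular length and $L$ the largest distance between two sites of the dimer. At high orders, the flipped lobe converges to the direction of this largest distance, not to the line joining the molecular centers. We prove the flip for planar alternant molecules of any size in almost every relative placement. A closed-form intermolecular spectrum reproduces the reported flipping orders without free parameters. We also solve the adiabatic approximation and show that it gives a different rate and a different direction, and that it misses the flip entirely beyond a sharp geometric boundary.

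## I. Introduction

A target in an intense laser field radiates at multiples of the driving frequency. Such high-harmonic generation (HHG) has been observed in gases [1], crystals [2] and liquids [3], and its dependence on the laser polarization is widely used to probe the structure of the target.

Recently, attention has turned to targets made of weakly coupled units. Wiechmann et al. [4] found that the harmonics of a pentacene crystal are strongest for polarizations pointing to neighboring molecules. The emission anisotropy of a nematic liquid crystal has since been attributed to intermolecular hybridization [5]. For layered solids, Uzner and Neufeld [6] expanded the current to second order in the interlayer hopping and observed that this hopping shifts the yield-maximizing angle of the higher harmonics.

The closest earlier work is that of Bielke et al. [7], who isolated the effect in a four-site tight-binding dimer. In their simulations up to order 15, low harmonics maximize along the molecular axes and higher ones near the center-to-center direction. The logarithm of the coupling at which a harmonic flips is roughly linear in its order. They explained this by the competition of a molecular yield with an intermolecular yield proportional to $t_1^4$, and found the flip qualitatively in an adiabatic approximation as well. These studies do not determine the slope of the flipping law, the limiting direction of the lobe, or the conditions under which a flip occurs.

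In this paper, we answer these three questions analytically, with the laser field treated to all orders. We use the Floquet recurrence familiar from driven two-level systems [8, 9] and the Poincaré–Perron approach to its decaying solutions [10]. The role of the outermost sites is related to the known picture in which field-induced level differences set the cutoff [11]. The essential new step is a positivity argument, which shows that the contribution of these sites does not cancel.

Section II treats the exact dynamics. It introduces the model (II A), derives the polarization dependence at high orders (II B) and the flipping law (II C), and compares finite orders with Ref. [7] (II D). Section III solves the adiabatic approximation, and Section IV concludes.

## II. Exact HHG analysis

### A. Model system and Floquet equations

We consider two molecules $A$ and $B$ with distinct site positions $\vec r_j$. Each molecule is connected and planar (or linear, for a two-dimensional problem). It is also alternant: the on-site energies vanish, and negative hopping amplitudes connect only sites with opposite labels $\Gamma_j=\pm1$. Neither molecule has a level at zero energy.

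One bond with amplitude $t_1$ joins $j_1\in B$ to $k_1\in A$, and we choose $\Gamma_{j_1}=-\Gamma_{k_1}$. The system is half filled with noninteracting, spin-degenerate electrons. Let $l$ be the largest distance within a molecule and $L$ the largest distance in the dimer. We assume $L>l$ and call a pair of sites at distance $L$ a *diameter*.

The *four-site dimer* of Ref. [7] has

$$\vec r_{0,1}=-\tfrac12\vec d\mp\tfrac12\vec l,\qquad \vec r_{2,3}=\tfrac12\vec d\mp\tfrac12\vec l,$$

where $\vec d$ and $\vec l$ are not collinear. The hopping is $t_0$ on the bonds 01 and 23, and $t_1$ on the bond 12. With $\hbar=|e|=1$, the default parameters are $t_0=-1$, $l=5.5$ at $90^\circ$, $d=9.2$ at $20^\circ$, $E_0=0.15$ and $\omega_0=2|t_0|/6.3$.

We replace the finite pulse of Ref. [7] by a monochromatic field with polarization $\vec e$ and period $T=2\pi/\omega_0$,

$$\mathbf H(t)=\mathbf H_0+E_0\cos(\omega_0t)\,\mathrm{diag}(\vec e\cdot\vec r_j).$$

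Multiphoton resonances are excluded by the following assumption.

**(N)** Let the two molecules be driven separately, with amplitudes up to $E_0$ in any directions. Then no quasienergy emerging from an occupied level of either molecule coincides modulo $\omega_0$ with one emerging from an empty level of either molecule.

This holds for weak fields at generic frequency, and it does not depend on the placement of the molecules.

It also holds for the default parameters. In its instantaneous eigenbasis, a two-site molecule has the Hamiltonian $(1+f_0^2\cos^2\omega_0t)^{1/2}\sigma_z+\frac12\dot\vartheta\sigma_y$, where $\tan\vartheta=f_0\cos\omega_0t$ and $0\le f_0\le0.4125$. The first term gives Floquet phases $\pm\phi$ with $6.3\pi\le\phi\le6.3\pi(1+f_0^2/2)^{1/2}<6.57\pi$. The second term changes $\phi$ by at most its integrated norm, $2\arctan f_0<\pi/4$. Thus $6\pi<\phi<7\pi$, and the sum of two such phases is never a multiple of $2\pi$.

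Under (N), the spectrum of the one-period propagator splits into an occupied and an empty group. Let $P(0)$ be the spectral projector of the occupied group and $P(t)=\sum_n\rho_n e^{-in\omega_0t}$ its periodic time evolution. It is holomorphic in $t_1$ near zero and in the numbers $\vec e\cdot\vec r_j$ near their physical values [12]. The dipole amplitude and the yield of harmonic $n$ are

$$\vec D_n(\vec e,t_1)=2\sum_j\vec r_j\,\rho_n^{jj},\qquad I_n=(n\omega_0)^4|\vec D_n|^2 .$$

With $\xi_j=E_0\,\vec e\cdot\vec r_j/2\omega_0$, the equation $i\dot P=[\mathbf H,P]$ becomes

$$n\rho_n=\mathcal L\rho_n+\mathcal X(\rho_{n-1}+\rho_{n+1}),\tag{1}$$

where $\mathcal L\rho=[\mathbf H_0,\rho]/\omega_0$ and $(\mathcal X\rho)^{jk}=(\xi_j-\xi_k)\rho^{jk}$.

We use two symmetries. First, reversing the sign of all site orbitals on $B$ reverses $t_1$, so $\vec D_n$ is even in $t_1$.

Second, $1-\Gamma P^{\top}(t+T/2)\Gamma$ is also a periodic projector that solves the equation of motion. At zero field and coupling it equals $P$, by the pairing of alternant levels [13]. At $t=0$ it commutes with the propagator and hence with $P(0)$. Commuting projectors that are close to each other coincide, so the equality persists by continuity. Therefore

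$$\rho_n^{jk}=\delta_{n0}\delta_{jk}-(-1)^n\Gamma_j\Gamma_k\,\rho_n^{kj}.\tag{2}$$

In particular, only odd harmonics are emitted.

### B. Polarization dependence of the high-order yield

The decay of the spectrum is governed by the width of the dimer along the polarization. We define

$$W(\vec e)=\max_{j,k}\vec e\cdot(\vec r_j-\vec r_k),\qquad Z_n(x)=\frac1{n!}\Big(\frac{E_0x}{2\omega_0}\Big)^n,$$

and write $\Delta\vec D_n=\vec D_n(\vec e,t_1)-\vec D_n(\vec e,0)$ for the intermolecular contribution.

For $j_0\in B$ and $k_0\in A$, let $\mathcal K$ be the open convex cone of directions for which $\xi_{j_0}$ is the strict maximum and $\xi_{k_0}$ the strict minimum. We consider only nonempty cones. Let $m+1$ be the number of bonds on a shortest path from $j_0$ to $k_0$. Finally, let $\nu_*\omega_0$ be the highest level of $B$ minus the lowest level of $A$.

**Result 1 (width law).** *Assume (N). There are $\eta,\tau_0>0$ such that the following holds for large odd $n$ and complex $|t_1|\le\tau_0$.*

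*(i) For all $\vec e$, $|\vec D_n|\le n^\eta Z_n(\max\{W,l\})$.*

*(ii) There is a holomorphic function $\vec K$ such that, locally uniformly in a complex neighborhood of $\mathcal K$,*

$$\Delta\vec D_n=t_1^2\,n^{-m-1}Z_n(W)\big[\vec K(\vec e,t_1)+O(1/n)\big].\tag{3}$$

*(iii) $\vec K(\vec e,0)$ does not vanish identically on $\mathcal K$ in either of two cases:*

- *(a) the molecules lie in parallel planes at distance $h>0$, and the Bessel function $J_{\nu_*}(E_0h/\omega_0)$ is nonzero;*
- *(b) the rigid placement of the molecules lies outside a set of measure zero.*

The first positive zero of $J_\nu$ exceeds $\nu$ [14]. The Bessel condition therefore holds whenever $E_0h/\omega_0\le\nu_*$. For the default parameters, these two numbers are $4.08$ and $6.3$.

**Upper bound.** We use the largest modulus of an entry as matrix norm. Let $M_n=\sup_{n'\ge n}\|\rho_{n'}\|$, which is finite, and let $w\ge\max|\xi_j-\xi_k|$. Equation (1) gives $(n-\|\mathcal L\|)M_n\le w(M_{n-1}+M_n)$. For $n>\|\mathcal L\|+w$, this means

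$$M_n\le\frac{w}{n-\|\mathcal L\|-w}\,M_{n-1}.\tag{4}$$

Iteration gives $M_n\le n^\eta w^n/n!$ for large $n$. The bound is uniform on compact parameter sets with $w$ bounded away from zero, which proves (i).

**Asymptotics.** Call two pairs $p=(j,k)$ neighbors if they differ by moving one index along a bond. The operator $\mathcal L$ connects only neighbors. Put $w=\xi_{j_0}-\xi_{k_0}$, $\kappa_p=(\xi_j-\xi_k)/w$ and $\sigma_n=n!\rho_n/w^n$. Then

$$\sigma_n^p-\kappa_p\sigma_{n-1}^p=\frac1n(\mathcal L\sigma_n)^p+\frac{w^2\kappa_p}{n(n+1)}\sigma_{n+1}^p.\tag{5}$$

The two extreme pairs $(j_0,k_0)$ and $(k_0,j_0)$ have $\kappa_p=\pm1$ and are not neighbors. All other pairs have $|\kappa_p|<1$. For these, summing the geometric series shows that a right-hand side $O(n^s)$ gives $\sigma_n^p=O(n^s)$. A right-hand side $(\pm1)^nn^s$ gives $(\pm1)^nn^s/(1\mp\kappa_p)+O(n^{s-1})$.

By (4), $\sigma_n=O(n^s)$ for some noninteger $s>0$. The non-extreme entries are then $O(n^{s-1})$, so the right-hand side for the extreme pairs is $O(n^{s-2})$. Summation improves the exponent $s$ to $\max\{s-1,0\}$, and after finitely many steps $\sigma_n$ is bounded.

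One more step shows that the non-extreme entries are $O(1/n)$. It also shows that $\sigma_n^{j_0k_0}$ and $(-1)^n\sigma_n^{k_0j_0}$ converge with error $O(1/n)$.

Let $m_p$ be the distance from $p$ to the nearer extreme pair. If all entries with $m_p\ge k$ are $O(n^{-k})$, then (5) makes those with $m_p\ge k+1$ of order $n^{-k-1}$. At this order, only neighbors with $m_{p'}=k$ contribute. By induction,

$$n^{m_p}\sigma_n^p=c_p^++(-1)^nc_p^-+O(1/n),\qquad (1\mp\kappa_p)\,c_p^\pm=\sum_{m_{p'}=m_p-1}\mathcal L_{pp'}c_{p'}^\pm .\tag{6}$$

The second relation holds for $m_p\ge1$, and $c^-_{j_0k_0}=c^+_{k_0j_0}=0$.

Every diagonal pair has $m_p\ge m+1$. Thus $n^{m+1}\vec D_n/Z_n(W)$ converges along odd $n$ with error $O(1/n)$. All estimates are locally uniform in the complex parameters, so the limit is holomorphic. The error is even in $t_1$. Subtracting its value at $t_1=0$ and applying the Schwarz lemma proves (ii).

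**Polarization normal to the molecules.** To prove (iii), we first solve one case exactly. Let $q_n=\partial_{t_1}\rho_n^{BA}|_{t_1=0}$ be the first-order intermolecular block, and let $V=|j_1\rangle\langle k_1|$. Equation (1) gives

$$nq_n=\mathcal L_0q_n+\mathcal X(q_{n-1}+q_{n+1})+S_n.\tag{7}$$

Here $\mathcal L_0q=(\mathbf H_Bq-q\mathbf H_A)/\omega_0$, and the source $S_n=(V\rho_n^{AA}-\rho_n^{BB}V)/\omega_0$ is evaluated for uncoupled molecules.

In case (a), let $\vec e_\perp$ be the normal pointing from $A$ to $B$. For $\vec e=\vec e_\perp$, the uncoupled molecules stay in their ground states. In (7), $\mathcal X$ is then multiplication by $\beta=E_0h/2\omega_0$.

Use orbitals $\mu$ of $B$ and $\lambda$ of $A$, with energies $\varepsilon$ and occupations $o\in\{0,1\}$. The condition $P^2=P$ forces $q_n^{\mu\lambda}=0$ if $o_\mu=o_\lambda$. For the other entries, $(\varepsilon_\mu-\varepsilon_\lambda)/\omega_0$ is not an integer by (N), and

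$$q_n^{\mu\lambda}=\frac{(o_\lambda-o_\mu)V_{\mu\lambda}}{\omega_0}\;g_n\Big(\frac{\varepsilon_\mu-\varepsilon_\lambda}{\omega_0}\Big).\tag{8}$$

Here $g_n(\nu)$ is the bounded solution of $(n-\nu)g_n-\beta(g_{n-1}+g_{n+1})=\delta_{n0}$. It is unique because the corresponding homogeneous differential equation has no nonzero periodic solution for noninteger $\nu$. Explicitly,

$$g_n(\nu)=-\frac{\pi}{\sin\pi\nu}\,J_\nu(2\beta)\,J_{n-\nu}(2\beta),\qquad n\ge0.\tag{9}$$

For $n\le0$, the two Bessel functions are replaced by $(-1)^nJ_{-\nu}J_{\nu-n}$. The Bessel recurrence verifies the equation for $n\ne0$. The identity $J_{\nu+1}J_{-\nu}+J_\nu J_{-\nu-1}=-\sin(\pi\nu)/\pi\beta$ at argument $2\beta$ [14] verifies it for $n=0$. Equation (9) is a form of Newberger's sum rule [15].

**Positivity.** Multiply row $j$ of $q_n$ by $\Gamma_j$. This turns $\mathcal L_0$ into a map with nonnegative entries. By the Perron–Frobenius theorem, the lowest orbital of $A$ and $\Gamma$ times the highest orbital of $B$ are nondegenerate and strictly positive. In particular, $V_{\mu\lambda}\ne0$ for this pair of orbitals.

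Since $J_{n-\nu}(2\beta)\sim\beta^{n-\nu}/(n-\nu)!$, this pair, which has $\nu=\nu_*$, dominates (8) at large $n$. Hence, after fixing an overall sign, all entries of $q_{n_1}$ are strictly positive for every sufficiently large $n_1$. We fix such an $n_1$, large also compared with $\|\mathcal L\|$ and $\beta$.

We need a minimum principle. Suppose that a bounded real sequence of arrays satisfies, entrywise,

$$ny_n\ge\mathcal A_ny_n+\mathcal B(y_{n-1}+y_{n+1})\quad(n>n_1),\qquad y_{n_1}\ge0,\tag{10}$$

where $\mathcal A_n$ and $\mathcal B$ have nonnegative entries and $\|\mathcal A_n\|+2\|\mathcal B\|\le n_1$. Then all $y_n\ge0$. Indeed, if the infimum of all entries were $-\delta<0$, then (10) would bound them below by $-\delta n_1/(n_1+1)$, a contradiction.

If $\vec e\in\mathcal K$, then $\vec e+s\vec e_\perp\in\mathcal K$ for all $s>0$. We can therefore take $\vec e\in\mathcal K$ arbitrarily close to $\vec e_\perp$. Then $\mathrm{Re}\,q_{n_1}$ stays strictly positive, and $\xi_j-\xi_k\ge\beta/2$ on the whole $BA$ block.

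The largest intramolecular difference $w'$ of the $\xi_j$ tends to zero in this limit. Applying (4) to each molecule, with $M_{n_1}\le1$, gives for $n>n_1$

$$\|S_n\|\le\frac{2}{\omega_0}\,\frac{n_1!\,(2w')^{n-n_1}}{n!}\le b_n:=\delta'\,\frac{(\beta/4)^n}{n!},$$

where $\delta'\to0$ as $\vec e\to\vec e_\perp$.

Subtract $b_n$ from every entry of $\mathrm{Re}\,q_n$ and call the result $y_n$. It satisfies (10) with $\mathcal A_n=\mathcal L_0$ and $\mathcal B=\mathcal X$, because the difference of the two sides is at least

$$-b_n-nb_n+\tfrac12\beta b_{n-1}=(n-1)b_n\ge0 .$$

For small $\delta'$ we also have $y_{n_1}>0$. Thus all $y_n\ge0$, and (10) gives $ny_n^{j_0k_0}\ge w\,y_{n-1}^{j_0k_0}$. Consequently $n!\,q_n^{j_0k_0}/w^n$ stays away from zero, that is,

$$\partial_{t_1}c^+_{j_0k_0}\big|_{t_1=0}\ne0.\tag{11}$$

It remains to show that this coherence radiates. The bond pair $(j_1,k_1)$ is at distance $m$ from $(j_0,k_0)$ and at distance $m+2$ from $(k_0,j_0)$. All shortest paths from it to $(j_0,k_0)$ stay in the $BA$ block. After the sign change above, every factor in the recursion (6) along these paths is positive. Hence $c^-_{j_1k_1}=0$, and $c^+_{j_1k_1}$ is a nonzero, $t_1$-independent multiple of $c^+_{j_0k_0}$.

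Summing the diagonal of (1) over $B$ and using (2) gives, for odd $n$,

$$\sum_{j\in B}\rho_n^{jj}=-\frac{2t_1}{n\omega_0}\,\rho_n^{j_1k_1}.\tag{12}$$

The normal component of $\vec D_n$ is $2h$ times this charge. By (11), $\vec e_\perp\cdot\vec K(\vec e,0)\ne0$, which proves case (a).

For case (b), consider the set of all placements and polarizations for which $j_0$ and $k_0$ are the strict extremes. It is connected: in the frame of each molecule the polarization lies in a convex cone, and the translation of $B$ lies in a half-space. The function $\vec K(\cdot,0)$ is real analytic on this set. The set contains parallel placements of type (a), so the function is not identically zero and its zero set has measure zero. Fubini's theorem, applied to the finitely many pairs $(j_0,k_0)$, proves case (b). ∎

### C. The flip as a function of the intermolecular coupling strength

We now compare the intermolecular contribution with the largest amplitude of the uncoupled molecules. Define

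$$\mathcal M_n=\max_{\vec e}|\vec D_n(\vec e,0)|,\qquad \tau_n=\big[\mathcal M_n/Z_n(L)\big]^{1/2}.$$

**Result 2 (flipping law).** *Assume (N) and either (a) or (b). There are $\eta,\tau>0$ such that, for all large odd $n$ and real $0<|t_1|\le\tau$,*

$$n^{-\eta}t_1^2Z_n(L)\le\max_{\vec e}|\Delta\vec D_n|\le n^{\eta}t_1^2Z_n(L).\tag{13}$$

- *If $|t_1|\le n^{-\eta}\tau_n$, the polarization pattern is that of the uncoupled molecules: $|\Delta\vec D_n|\le\mathcal M_n/n$ for all $\vec e$.*
- *If $|t_1|\ge n^{\eta}\tau_n$, every yield-maximizing polarization lies within an angle $O(\sqrt{\ln n/n})$ of a diameter.*

*Moreover, $\tau_n\le n^\eta(l/L)^{n/2}$. For the four-site dimer, also $\tau_n\ge n^{-\eta}(l/L)^{n/2}$, and below the threshold the maxima lie within $O(\sqrt{\ln n/n})$ of the molecular axis.*

For the four-site dimer, the flipping coupling $t_1^*$ and the flipping order $n^*$ therefore obey

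$$\boxed{\;\ln\Big|\frac{t_1^*}{t_0}\Big|=-\frac n2\ln\frac Ll+O(\ln n),\qquad n^*\sim\frac{2\ln|t_0/t_1|}{\ln(L/l)}\quad(t_1\to0).\;}\tag{14}$$

The slope depends on neither the intensity nor the frequency of the laser.

**Proof.** We enlarge $\eta$ as needed. Result 1(i), evenness in $t_1$ and the Schwarz lemma give

$$|\Delta\vec D_n|\le n^\eta t_1^2Z_n(\max\{W,l\}).\tag{15}$$

This proves the upper bound in (13).

For the lower bound, take a diameter $(j_0,k_0)$ with direction $\vec e_L$. Every site lies within distance $L$ of both end points, so $\vec e_L\in\mathcal K$. By Result 1(iii), some component of $\vec K(\cdot,0)$ is not identically zero along some great circle through $\vec e_L$. Parametrize this circle by the angle $\psi$ from $\vec e_L$, and let $F_n(\psi,t_1)$ be the corresponding component of the bracket in (3).

Choose a small complex disk around $\psi=0$ on whose boundary this component of $\vec K(\cdot,0)$ has no zero. Let $N$ be the number of its zeros inside. For small $\tau$ and large $n$, $|F_n|$ is uniformly bounded below on the boundary. By Rouché's theorem, $F_n$ has $N$ zeros $\psi_i$ inside. The minimum modulus principle then gives

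$$|F_n(\psi,t_1)|\ge c\prod_{i=1}^N|\psi-\psi_i|,$$

with $c>0$ independent of $n$ and $t_1$.

Some real $\psi\in[0,n^{-1/2}]$ is at least $n^{-1/2}/(2N+2)$ away from all the $\psi_i$. At this angle, $Z_n(W)=Z_n(L)\cos^n\psi\ge Z_n(L)/2$. Equation (3) now proves the lower bound in (13).

The statement for $|t_1|\le n^{-\eta}\tau_n$ follows directly from (13). For $|t_1|\ge n^\eta\tau_n$, the maximum of $|\Delta\vec D_n|$ exceeds $n^\eta\mathcal M_n$. At any maximum of the total yield, $|\Delta\vec D_n|$ is then at least half its largest value. Comparing (13) with (15) gives $W\ge L[1-O(\ln n/n)]$ there. For large $n$, this is possible only within the stated angle of a diameter.

Equation (4), applied to the separate molecules, gives $\mathcal M_n\le n^\eta Z_n(l)$ and hence the upper bound on $\tau_n$.

Finally, consider an isolated two-site molecule. Put $\nu=2|t_0|/\omega_0$, $u_n=\rho_n^{10}$ and $w=E_0\,\vec e\cdot\vec l/2\omega_0>0$. Let $\chi_n$ be 1 for odd $n$ and 0 for even $n$. Equations (1) and (2) reduce, for $n\ge1$, to

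$$\Big(n-\frac{\chi_n\nu^2}{n}\Big)u_n=w(u_{n-1}+u_{n+1}),\qquad \vec D_n(\vec e,0)=\frac{4\nu\chi_nu_n}{n}\,\vec l.\tag{16}$$

Fix a large $n_1$. If $u_{n_1}=0$, the minimum principle, applied to $\pm\mathrm{Re}\,u_n$ and $\pm\mathrm{Im}\,u_n$, makes all later terms vanish. The recurrence then makes all earlier terms vanish, down to $u_0$. This would give $P=\frac12$, which is not a projector.

Thus $u_{n_1}\ne0$. The minimum principle applied to $\mathrm{Re}(u_n/u_{n_1})$ gives $|u_n|\ge c\,w^n/n!$. Hence $\mathcal M_n\ge c\,Z_n(l)/n$, which is the lower bound on $\tau_n$.

By (4), also $|\vec D_n(\vec e,0)|\le n^\eta Z_n(\max\{|\vec e\cdot\vec l\,|,l/2\})$. This confines the maxima below the threshold to the stated neighborhood of the molecular axis. ∎

For the default geometry, the diameter is $\vec d+\vec l$, with $L=12.2$ and direction $45^\circ$. Up to order 15, Ref. [7] finds the flipped lobes within $4^\circ$ of the center-to-center direction, $20^\circ$. Result 2 shows that at sufficiently weak coupling this alignment cannot persist to high orders. It does not say at which order the lobe comes close to $45^\circ$.

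### D. Closed-form spectra at finite order

The intermolecular spectrum of the four-site dimer can also be given at every odd order. For $\vec e\perp\vec l$, write $g_\pm=g_n(\pm\nu)$. Equation (8) gives

$$4\omega_0q_n^{21}=g_+-g_-,\qquad 4\omega_0q_n^{31}=-g_+-g_- .$$

Let $R$ and $Y$ be the coefficients of $t_1^2$ in $\rho_n^{33}-\rho_n^{22}$ and $\rho_n^{23}-\rho_n^{32}$. Equations (1) and (2) yield

$$nR=-\nu Y+2q_n^{21}/\omega_0,\qquad nY=-\nu R+2q_n^{31}/\omega_0 ,$$

so that $2\omega_0^2R=g_+/(n-\nu)-g_-/(n+\nu)$. By inversion symmetry,

$$\vec D_n=2\vec d\,(\rho_n^{22}+\rho_n^{33})+2\vec l\,(\rho_n^{33}-\rho_n^{22}).$$

Together with (12), this gives

$$\vec D_n=\frac{t_1^2}{\omega_0^2}\left[g_n(\nu)\Big(\frac{\vec l}{n-\nu}-\frac{\vec d}{n}\Big)-g_n(-\nu)\Big(\frac{\vec l}{n+\nu}-\frac{\vec d}{n}\Big)\right]+O(t_1^4).\tag{17}$$

This expression is exact in $E_0$ and $\omega_0$ at order $t_1^2$. It contains the $t_1^4$ scaling of the yield found in Ref. [7] and supplies its coefficient. The denominator $n-\nu$ enhances the harmonics next to the HOMO-LUMO gap. The factor $J_{n-\nu}(2\beta)$ cuts the spectrum off above the photon energy $2|t_0|+E_0h$.

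The molecular spectrum follows from (16) through the continued fraction

$$\frac{u_n}{u_{n-1}}=\frac{w}{n-\chi_n\nu^2/n-w\,u_{n+1}/u_n},$$

of the type used in Refs. [8, 9]. The condition $\mathrm{tr}P^2=1$ fixes the normalization, $|u_0|^2+2\sum_{n\ge1}(1+\chi_n\nu^2/n^2)|u_n|^2=\frac14$.

As an indicator of the flip, Ref. [7] uses the coupling at which the yields for $\vec e\perp\vec d$ and $\vec e\perp\vec l$ cross. The table lists this crossing to leading order in $t_1$. The entries are hand evaluations of (16) and (17) for the default parameters.

| $n$ | $\lvert\vec D_n\rvert$ for $\vec e\perp\vec d$ | $\lvert\vec D_n\rvert/t_1^2$ for $\vec e\perp\vec l$ | crossing $\lvert t_1/t_0\rvert$ |
|---|---|---|---|
| 5 | $2.8\times10^{-3}$ | $2.3$ | $3.5\times10^{-2}$ |
| 7 | $5.6\times10^{-4}$ | $2.7$ | $1.4\times10^{-2}$ |
| 9 | $1.9\times10^{-5}$ | $1.3$ | $3.8\times10^{-3}$ |
| 11 | $3.3\times10^{-7}$ | $0.32$ | $1.0\times10^{-3}$ |
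| 13 | $3.5\times10^{-9}$ | $0.033$ | $3.3\times10^{-4}$ |
| 15 | $2.7\times10^{-11}$ | $0.0019$ | $1.2\times10^{-4}$ |

By this indicator, the first flipped order is 7 for $t_1/t_0=0.02$ and 11 for $t_1/t_0=0.002$. Both agree with Ref. [7]. For order 15, that work reports a flip near $2\times10^{-4}$, obtained with a 15-cycle pulse and a maximization over all angles.

## III. Adiabatic analysis

### A. Closed-form adiabatic dipole

In the approximation called "adia-intra" in Ref. [7], the electrons occupy the two lowest instantaneous eigenstates of the four-site dimer. For an instantaneous field $\vec E$, define

$$f=\tfrac12\vec E\cdot\vec l,\qquad g=\tfrac12\vec E\cdot\vec d,\qquad \Omega^2=t_0^2+f^2,\qquad G=\Omega^2-g^2 .$$

Inversion combined with $\Gamma$ reverses the sign of $\mathbf H$, so its eigenvalues are $\pm\epsilon_1$ and $\pm\epsilon_2$ with $\epsilon_{1,2}\ge0$. The trace of $\mathbf H^2$ and the determinant give

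$$\epsilon_1^2+\epsilon_2^2=4\Omega^2-2G+t_1^2,\qquad \epsilon_1^2\epsilon_2^2=G^2+t_1^2(f+g)^2 .$$

The total energy $-2(\epsilon_1+\epsilon_2)$ is therefore

$$\mathcal E=-2\Big[4\Omega^2+t_1^2+2\Big(\sqrt{G^2+t_1^2(f+g)^2}-G\Big)\Big]^{1/2}.\tag{18}$$

By the Hellmann–Feynman theorem, the dipole is $\nabla_{\vec E}\mathcal E$. For $G>0$,

$$\mathcal E=-4\Omega-\frac{t_1^2}{2\Omega}\Big[1+\frac{(f+g)^2}{G}\Big]+O(t_1^4).\tag{19}$$

The molecular term has branch points at $\Omega^2=0$. The intermolecular term has additional poles at $G=0$, where the field closes the charge-transfer gap.

### B. Polarization dependence of the adiabatic yield

Write $\vec E=F\vec e$, $a=\vec e\cdot\vec l$ and $b=\vec e\cdot\vec d$. Continuing $F=E_0\cos\omega_0t$ to $|\mathrm{Im}\,\omega_0t|\le\gamma$ fills an ellipse with semiaxes $E_0\cosh\gamma$ and $E_0\sinh\gamma$. If the dipole is holomorphic and bounded there, its harmonics are $O(e^{-n\gamma})$.

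The ellipse reaches the zeros of $\Omega^2$ and the real zeros of $G$ at

$$\sinh\gamma_{\rm mol}(\vec e)=\frac{2|t_0|}{E_0|a|},\qquad \cosh\gamma_{\rm inter}(\vec e)=\frac{2|t_0|}{E_0\sqrt{b^2-a^2}}.$$

If $b^2\le a^2$, any zeros of $G$ are imaginary and no closer than those of $\Omega^2$, and we set $\gamma_{\rm inter}(\vec e)=\infty$. Let $\gamma(\vec e)$ be the smaller of the two rates.

The molecular rate has its minimum $\gamma_{\rm mol}$ along $\vec l$. For the intermolecular rate, note that

$$b^2-a^2=[\vec e\cdot(\vec d+\vec l)]\,[\vec e\cdot(\vec d-\vec l)].$$

This product is largest along the *bisector* of $\vec d+\vec l$ and $\vec d-\vec l$, where it equals

$$\Lambda^2=\tfrac12\big(d^2-l^2+|\vec d+\vec l|\,|\vec d-\vec l|\big).$$

We call the corresponding minimum $\gamma_{\rm inter}$. Both minima are quadratic in the angle. We assume $E_0\Lambda<2|t_0|$, so that $G>0$ throughout the laser cycle.

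On the ellipse with parameter $\gamma(\vec e)-1/n$ and inside it, $|\Omega^2|$ and $|G|$ are at least $c/n$. Take complex $|t_1|\le c'/n$ with $c'$ small. The inner root in (18) is then $G[1+O(n^2t_1^2)]$, and the outer radicand is $4\Omega^2[1+O(n^2t_1^2)]$. The dipole is thus holomorphic and $O(n^{1/2})$ in this region. Cauchy's estimates in time and in $t_1$ give, uniformly in $\vec e$ and for $|t_1|\le n^{-2}$,

$$\vec D_n^{\rm ad}=\vec D_n^{(0)}+t_1^2\vec D_n^{(2)}+O\big(n^{9/2}t_1^4e^{-n\gamma(\vec e)}\big),\qquad \vec D_n^{(2)}=O\big(n^{5/2}e^{-n\gamma(\vec e)}\big).\tag{20}$$

At $t_1=0$ the function $G$ drops out. The same argument bounds $\vec D_n^{(0)}$ by $O(n^{1/2}e^{-n\gamma'})$, with $\gamma'=\min\{\gamma_{\rm mol}(\vec e),\gamma_{\rm mol}+1\}$.

Lower bounds follow from Darboux's method [16]. An isolated nearest singularity $(1-z/z_*)^{-s}$, $s>0$, in the variable $z=e^{-i\omega_0t}$ contributes a nonzero multiple of $n^{s-1}z_*^{-n}[1+o(1)]$ to the $n$th coefficient. The dipole is odd in $F$, so the contributions from $\pm z_*$ add for odd $n$.

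The molecular dipole $-2f\vec l/\Omega$ has inverse square-root singularities. Along $\vec l$, its harmonics are therefore of exact order

$$|\vec D_n^{(0)}|\asymp n^{-1/2}e^{-n\gamma_{\rm mol}}.\tag{21}$$

If $\gamma_{\rm inter}<\gamma_{\rm mol}$, the nearest singularities along the bisector are double poles of the gradient of (19). Their leading part is $t_1^2(f+g)^2(f\vec l-g\vec d)/(2\Omega G^2)$. It is nonzero because $|b|>|a|$ and $\vec l$, $\vec d$ are not collinear. Along the bisector,

$$|\vec D_n^{(2)}|\asymp n\,e^{-n\gamma_{\rm inter}}.\tag{22}$$

### C. The adiabatic flip as a function of the coupling strength

The inequality $\gamma_{\rm inter}<\gamma_{\rm mol}$ is equivalent to

$$\frac1{\Lambda^2}<\frac1{l^2}+\frac{E_0^2}{4t_0^2}.\tag{23}$$

**Result 3 (adiabatic flipping law).** *Assume $E_0\Lambda<2|t_0|$.*

*(i) Suppose that (23) holds, and let $\tau_n^{\rm ad}=e^{-n(\gamma_{\rm mol}-\gamma_{\rm inter})/2}$. There is $\eta>0$ such that, for large odd $n$, the adiabatic yield maximizes within $O(\sqrt{\ln n/n})$ of*

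- *the molecular axis, if $|t_1|\le n^{-\eta}\tau_n^{\rm ad}$;*
- *the bisector, if $n^\eta\tau_n^{\rm ad}\le|t_1|\le n^{-2}$.*

*(ii) Suppose that (23) is strictly reversed. For every $\delta>0$ there are $\tau$ and $n_0$ such that, for all $|t_1|\le\tau$ and all odd $n\ge n_0$, the adiabatic yield maximizes within $\delta$ of the molecular axis.*

**Proof.** In the first range of (i), Eq. (20) makes all $t_1$-dependent terms negligible compared with (21). At a maximum, the upper bound on $\vec D_n^{(0)}$ then forces $\gamma_{\rm mol}(\vec e)-\gamma_{\rm mol}=O(\ln n/n)$.

In the second range, $t_1^2$ times (22) dominates both the molecular term and the remainder in (20). At a maximum, Eq. (20) then forces $\gamma(\vec e)-\gamma_{\rm inter}=O(\ln n/n)$. Since both minima are quadratic, (i) follows.

In case (ii), there is $s>0$ such that $\gamma(\vec e)\ge\gamma_{\rm mol}+3s$ for all directions at least $\delta$ away from the molecular axis. On the closed ellipse with parameter $\gamma_{\rm mol}+2s$, the functions $\Omega^2$ and $G$ are then bounded away from zero. For small $|t_1|$, the harmonics in these directions are $O(e^{-n(\gamma_{\rm mol}+2s)})$.

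Now choose a direction near the molecular axis with $b\ne0$ and $\gamma_{\rm mol}(\vec e)<\min\{\gamma_{\rm mol}+s,\gamma_{\rm inter}\}$. Here the zeros of $G$ lie strictly beyond the ellipse through the zeros of $\Omega^2$. In a slightly larger ellipse, the outer radicand of (18) is holomorphic, even in $F$, and equal to $4\Omega^2+O(t_1^2)$. For small $|t_1|$ it has exactly two zeros there, which are simple and close to those of $\Omega^2$.

They give inverse square-root singularities of $\partial_F\mathcal E=\vec e\cdot\nabla_{\vec E}\mathcal E$, which stay isolated uniformly in $t_1$. Darboux's method gives $|\vec D_n^{\rm ad}|\ge c\,n^{-1/2}e^{-n(\gamma_{\rm mol}+s)}$. For large $n$, this exceeds the bound for all directions away from the axis. ∎

For the default parameters, $\Lambda=9.05$ and the bisector points along $14.9^\circ$. The rates are $\gamma_{\rm mol}=1.62$ and $\gamma_{\rm inter}=0.94$. Their difference, $0.68$, is smaller than the exact value $\ln(L/l)=0.80$. The adiabatic threshold thus exceeds the exact one by a factor that grows exponentially with the order. This is consistent with the overestimate seen in Ref. [7].

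The approximation can also fail qualitatively. Since $\Lambda\le d$, case (ii) applies whenever $d^{-2}>l^{-2}+E_0^2/4t_0^2$. An example is the default parameter set with $d$ reduced to 5. Conditions (N) and (a) still hold there. For every sufficiently weak nonzero coupling, all sufficiently high harmonics then flip in the exact dynamics, while none of them flips in the adiabatic approximation.

## IV. Conclusion

The polarization flip of high harmonics from two weakly coupled molecules was derived from the Floquet equations of the tight-binding model. The intermolecular amplitude of harmonic $n$ is set by the $n$th power of the width of the dimer along the polarization. It therefore overtakes the molecular amplitude at an exponentially small coupling, and the maximum moves to a diameter of the dimer. This holds for planar alternant molecules of any size in almost every placement. For the four-site dimer, it gives the geometric law (14), and the closed form (17) accounts for the flipping orders reported in Ref. [7].

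The adiabatic approximation is governed by a different mechanism, the closing of the charge-transfer gap. Its flip has a field-dependent rate, points along the bisector, and is absent when inequality (23) is reversed.

The proofs assume a nonresonant monochromatic field, noninteracting electrons and a single intermolecular bond. We have not estimated how large $n$ and how small $t_1$ must be, and at very high photon energies a real molecule has states that the model omits. In future work, pulse simulations beyond order 15 could test the predicted drift of the lobe towards the diameter. Extending the positivity argument to several bonds would be a first step towards molecular crystals.
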